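\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Hgr}{\cH^{-1}(\phi)^{\mathrm{gr}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
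\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\begin{center}
{\large Abelianization of the singular Hitchin fibres\\ for arbitrary reductive groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $C$ be a smooth connected projective complex curve and $G$ a connected reductive group, with maximal torus $T$ and Weyl group $W$. Let $K$ be a line bundle of positive degree on $C$; the classical case is the canonical bundle in genus at least $2$. A Higgs bundle is a principal $G$-bundle $P$ with a section $s$ of $\ad P\otimes K$. The Hitchin map $\cH$ sends it to the collection $\phi$ of the invariants of $s$, and $\phi$ defines a $W$-covering $\Ct\to C$, the cameral curve.

The generic fibre of $\cH$ was described by Hitchin \cite{Hi1} for the classical groups and by Faltings \cite{Fa} in general. Scognamillo \cite[\S3]{Sc} attached to each point of a generic fibre a $T$-bundle $\cT(P,s)$ on $\Ct$. She proved that $\cT$ is injective if $(G,G)$ is simply connected or $G$ has no component of type $B_l$, $l\ge1$. For the other groups she bounded its fibres by $2^{a(d-1)}$, where $d=|W|\deg K$ and $a$ is the number of non-primitive positive coroots.

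Donagi and Gaitsgory \cite{DG} allowed arbitrary cameral coverings and classified Higgs bundles by $T$-bundles with additional equivariance data; see also \cite{Ng,DP,Hi2}. Their theory requires $s$ to lie in a bundle of regular centralizers, so in general it covers only part of a singular fibre. For $GL(n)$ the remaining points are described by sheaves on the spectral curve \cite{BNR}, and for the classical groups and $G_2$ by sheaves with tensors \cite{HN}. Singular fibres of $\mathfrak{sl}(2)$-type are analysed in \cite{GO,Ho1,Ho2}, and Fr\"uh \cite{Fr} treats fields whose centralizer has constant dimension. To our knowledge the injectivity theorem has not been extended to entire singular fibres for general $G$.

Here we remove the genericity of $\phi$ and replace the bound by an exact formula. We extend $\cT$ to all Higgs bundles whose field is regular at some point of $C$. If $\Ct$ is reduced, these make up the \emph{whole} fibre, however singular or reducible $\Ct$ may be. The value $\cT(P,s)$ is a multiplicative family of rank one sheaves on $\Ct$, indexed by the characters of $T$. It is the usual $T$-bundle wherever $s$ is regular. As in \cite{Sc}, we retain only its isomorphism class, with no equivariance data.

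We prove that \emph{for every $\phi$ the map $\cT$ is injective, unless $G$ has a direct factor $SO(2l+1)$} (Theorem \ref{inj}). For every $G$ and $\phi$, each non-empty fibre of $\cT$ has exactly $2^\delta$ points, where $\delta$ is read off from the points at which the kernel of $s$ in these factors is isotropic (Theorem \ref{count}). No stability condition is needed. The restriction to generically regular fields cannot be avoided by any local abelian construction (Remark \ref{nogo}).

When $\Ct$ is integral and $G\ne SO(2l+1)$ is simple of adjoint type, a single sheaf suffices (Theorem \ref{one}). For instance, an $E_8$-Higgs bundle is then determined by one torsion-free sheaf of rank one on a $240$-sheeted covering of $C$. An example with $G=PGL(4)$ shows that this last statement fails for reducible $\Ct$. Our results concern the fibres of $\cT$ as a map of isomorphism classes; we do not give an intrinsic description of its image.

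Our construction uses the ring of functions on $T^*(G/U)$, where $U$ is a maximal unipotent subgroup. This ring serves as an abelianization in hyperk\"ahler implosion \cite{DKS}. It carries the Gelfand--Graev action of $W$ \cite{GR}, which we use in the form given by Ginzburg and Kazhdan \cite{GK}. The relation between quasi-minuscule representations and spectral coverings used in \S2 goes back to Friedman and Morgan \cite{FM}.

\section{The abelianization map on an arbitrary fibre}

Fix a Borel subgroup $B=TU$, with opposite $B^-=TU^-$. Let $X$ be the character group of $T$, and let $R\supset R^+\supset\Delta$ be the roots, the positive roots and the simple roots. For $\alpha\in R$ we write $T_\alpha$ for the \emph{image} of the coroot $\alpha^\vee$. It is the common kernel of the characters fixed by $s_\alpha$. In a simply laced component all roots are called short, and we count $A_1$ and $C_2$ as $B_1$ and $B_2$.

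An \emph{orthogonal factor} of $G$ is a normal subgroup isomorphic to $SO(2l+1)$, $l\geq1$. Having trivial centre, it is a direct factor. Thus
\[
G=G_0\times G_1\times\cdots\times G_n,\qquad G_i=SO(2l_i+1)\ \ (i\ge1),
\]
where $G_0$ has no orthogonal factor. The map $\alpha^\vee$ is injective unless $\alpha$ is a short root of some $G_i$, $i\geq1$, and then its kernel is $\{\pm1\}$. Let $\epsilon_i\in T\cap G_i$ be the element on which all short roots of $G_i$ equal $-1$. It is fixed by $W$.

Let $\fc=\ft/W$ and let $\fg_r\subset\fg$ be the set of regular elements. We use the following standard facts \cite{Ko1,Ko2,Ve}.
\begin{itemize}
\item[(K1)] The complement of $\fg_r$ has codimension at least $3$. The fibres of $\fg_r\to\fc$ are $G$-orbits, and $G\times^B(\fb\cap\fg_r)\to\fg_r\times_\fc\ft$ is an isomorphism.
\item[(K2)] Let $(e,2\rho^\vee,e^-)$ be a principal $\mathfrak{sl}(2)$-triple with $e$ a sum of simple root vectors. The slice $\mathcal S=e+\ker\ad e^-$ maps isomorphically to $\fc$. Conjugation gives an isomorphism $U^-\times\mathcal S\to e+\fb^-$ and a smooth surjection $G\times\mathcal S\to\fg_r$.
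\item[(K3)] Let $V$ be a representation of the adjoint group and $k=\dim V^T$. There are homogeneous equivariant polynomial maps $z_1,\dots,z_k:\fg\to V$ whose values are linearly independent at every point of $\fg_r$.
\end{itemize}
By (K1) the variety
\[
Y=\{(x,gU)\in\fg_r\times G/U\ :\ \Ad g^{-1}x\in\fb\}
\]
is a $G$-equivariant principal $T$-bundle over $\fg_r\times_\fc\ft$. An element $j$ of the centralizer $G_x$ acts on the fibre over $(x,\xi)$ by an element $j(\xi)\in T$. We need the following theorem of Donagi and Gaitsgory (\cite[\S11]{DG}; see also \cite[\S2.4]{Ng}), which is an isomorphism of group schemes over $\fg_r$.
\begin{itemize}
\item[(DG)] The map $j\mapsto j(\cdot)$ identifies $G_x$ with the group of $W$-equivariant morphisms $a:\{x\}\times_\fc\ft\to T$ such that $\alpha(a(\xi))=1$ for every root $\alpha$ and every geometric point $\xi$ fixed by $s_\alpha$.
\end{itemize}

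By (K2) there is a unique morphism $n:\ft\to U^-$ such that $\kappa(\xi)=\Ad n(\xi)(e+\xi)$ lies in $\mathcal S$. The map $\kappa$ is $W$-invariant. Put $y(\xi)=(\kappa(\xi),n(\xi)U)\in Y$. The map $(g,\xi,t)\mapsto g\,y(\xi)\,t$ presents $Y$ as the quotient of $G\times\ft\times T$ by the relation $(g,\xi,t)\sim(gj,\xi,j(\xi)^{-1}t)$, $j\in G_{\kappa(\xi)}$. Since $j(\cdot)$ is equivariant, the formula
\begin{equation}\label{action}
w\bigl(g\,y(\xi)\,t\bigr)=g\,y(w\xi)\,w(t)
\end{equation}
defines an action of $W$ on $Y$ over $\fg_r$, commuting with $G$ (compare \cite{GK}).

For $\mu\in X$ let
\[
H_\mu=\{f\in\C[Y]\ :\ f(yt)=\mu(t)^{-1}f(y)\}.
\]
This is the space of sections of a line bundle on the quasi-affine variety $\fg_r\times_\fc\ft$, so it generates that line bundle. By (K1) it is a finite $\C[\fg]$-module. We have $wH_\mu=H_{w\mu}$. If $s_\alpha\mu=\mu$ and $f\in H_\mu$, then (\ref{action}) shows that $s_\alpha f-f$ vanishes on the smooth divisor $d\alpha(\xi)=0$. Hence
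\begin{equation}\label{div}
s_\alpha f-f\in d\alpha\cdot H_\mu\qquad(f\in H_\mu,\ s_\alpha\mu=\mu).
\end{equation}

We now turn to the curve. Let $\phi$ be any section of $(\ft\otimes K)/W$, and let $\Ct$ be the pull-back of $\ft\otimes K$ by $\phi$. It is finite and flat over $C$. Put $F=\C(C)$ and let $\Spec\Ft$ be the generic fibre of $\Ct\to C$. The group $W$ permutes transitively the set $\Pi$ of irreducible components of $\Ct$. Torsors over $F$ under connected linear groups are trivial \cite{St}, so $G$-bundles on $C$ are Zariski locally trivial.

Let $\cH^{-1}(\phi)$ be the set of isomorphism classes of all Higgs bundles with invariants $\phi$. Let $\Hgr$ be the subset where $s$ is regular at the generic point. If $\Ct$ is reduced, it is generically \'etale over $C$, so $s$ is generically regular semisimple and $\Hgr=\cH^{-1}(\phi)$.

\begin{defin}
A generalized $T$-bundle on $\Ct$ consists of a $T$-bundle $\tau$ on $\Spec\Ft$ and, for each $\mu\in X$, a coherent $\cO_{\Ct}$-submodule $\cF_\mu$ of the constant sheaf $\tau_\mu=\tau\times_\mu\C$. We require that $\cF_\mu$ span $\tau_\mu$ over $F$, that $\cF_0=\cO_{\Ct}$, and that $\cF_\mu\cF_\nu\subset\cF_{\mu+\nu}$. An isomorphism is an isomorphism $\tau\to\tau'$ carrying every $\cF_\mu$ onto $\cF'_\mu$.
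\end{defin}

Ordinary $T$-bundles are those with $\cF_\mu\cF_{-\mu}=\cO_{\Ct}$ for all $\mu$. On a reduced curve the $\cF_\mu$ are torsion-free of rank one. The automorphism group is always a subgroup of the commutative group $T(\Ft)$.

Let $(P,s)\in\Hgr$. Over an open set $C'$ on which $P$ and $K$ are trivialized, $s$ is a morphism $C'\to\fg$ sending the generic point into $\fg_r$. Let $\tau$ be the pull-back of $Y$ to $\Spec\Ft$. Let $\cF_\mu|_{C'}\subset\tau_\mu$ be the $\cO_{C'}$-module generated by the pull-backs of the elements of $H_\mu$. The group $G\times\C^*$ acts on $Y$, with $\C^*$ rescaling $x$, and $H_\mu$ is a rational representation of it. So these data do not depend on the trivializations, and we set
\[
\cT(P,s)=\bigl(\tau,(\cF_\mu)_{\mu\in X}\bigr).
\]
Where $s$ is regular this is the pull-back of the $T$-bundle $Y$. For generic $\phi$ it is the bundle $\tau_B$ of \cite{Sc}. The map $\cT$ of that paper differs from ours by a fixed translation, which does not affect the fibres.

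A trivialization of $K$ over $C'$ gives an action of $W$ on $\tau$, with $w\cF_\mu=\cF_{w\mu}$ over $C'$. For a second point $(P',s')$ of $\Hgr$ and an isomorphism $m:\tau\to\tau'$, put ${}^wm=w\circ m\circ w^{-1}$.

\begin{lem}\label{generic}
{\em (i)} The isomorphism ${}^wm$ does not depend on the trivialization of $K$. If $m$ is an isomorphism $\cT(P,s)\to\cT(P',s')$, so is ${}^wm$.

{\em (ii)} Suppose $m$ is $W$-invariant. After multiplication by some of the $\epsilon_i$, it is induced by an isomorphism of Higgs bundles over $F$.
\end{lem}

\begin{proof}
By (K1) the two Higgs bundles are isomorphic over an algebraic closure $\bar F$. The induced isomorphism $m_0$ of $T$-bundles is $W$-invariant for every trivialization of $K$. Write $m=m_0a$ with $a\in T(\Ft\otimes_F\bar F)$. Then ${}^wm=m_0\,{}^wa$, where $({}^wa)(\xi)=w(a(w^{-1}\xi))$. This proves the first assertion of (i), and the second can then be checked locally on $C$.

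In (ii) the map $a$ is equivariant. If $s_\alpha\xi=\xi$, then $s_\alpha$ fixes $a(\xi)$, that is, $\alpha^\vee(\alpha(a(\xi)))=1$. So $\alpha(a(\xi))=1$, except that the value $-1$ may occur when $\alpha$ is a short root of an orthogonal factor $G_i$. For fixed $i$ the pairs $(\xi,\alpha)$ of this kind form at most one $W$-orbit, so the sign depends only on $i$. Multiplication by $\epsilon_i$ reverses it. After this correction (DG) shows that $m$ comes from a unique isomorphism over $\bar F$. By uniqueness it is defined over $F$.
\end{proof}

\begin{rem}\label{nogo}
Some regularity assumption is necessary. Let $G$ be semisimple. Consider any functor on Higgs bundles, compatible with \'etale localization on $C$, whose values lie in a stack with commutative automorphism groups. The \'etale sheaf $G$ is perfect, so the functor kills all local automorphisms of the trivial bundle with zero Higgs field. It therefore sends all pairs $(P,0)$ to isomorphic objects.
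\end{rem}

\section{Computing the sheaves of the basic weights}

Call $\lambda\in X$ \emph{basic} if it is either minuscule, meaning that $\langle\lambda,\alpha^\vee\rangle\in\{0,-1\}$ for all $\alpha\in R^+$, or the lowest short root of an irreducible component of $R$. Every class in $X/\Z R$ contains a minuscule character. Let $W_\lambda$ be the stabilizer of $\lambda$, let $V$ be the irreducible representation with lowest weight $\lambda$, and let $V(P)$ be the associated vector bundle.

In the minuscule case the set of weights of $V$ is $W\lambda$, and we put $k=0$. In the other case it is $W\lambda\cup\{0\}$, and $k=\dim V^T$ is the number of short simple roots of the component. In both cases let $\fz\subset V(P)_F$ be the $k$-dimensional subspace spanned by the vectors $z_i(s)$ of (K3).

Fix a lowest weight vector $v_\lambda$, and let $\mathrm{pr}\in V^*$ be the corresponding coordinate. Each $v\in V$ gives a function $f_v\in H_\lambda$ by $f_v(x,gU)=\mathrm{pr}(g^{-1}v)$.

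\begin{prop}\label{basic}
Let $\lambda$ be basic. The map $v\mapsto f_v$ induces an isomorphism $V(P)_F/\fz\to\tau_\lambda^{W_\lambda}$. It carries the image of $V(P)$ onto $\cF_\lambda^{W_\lambda}$.
\end{prop}

\begin{proof}
We first work over the slice, where the statement is essentially that of \cite{FM}. Put $p_v(\xi)=f_v(y(\xi))=\mathrm{pr}(n(\xi)^{-1}v)$, and note that $p_{v_\lambda}=1$.

For regular $\xi\in\ft$, identify the torus $G_{\kappa(\xi)}$ with $T$ by $j\mapsto j(\xi)$. Since $j(w\xi)=w(j(\xi))$, the non-zero functional $v\mapsto p_v(w\xi)$ factors through the projection on the line of weight $w^{-1}\lambda$. Together with $p_{v_\lambda}=1$, this shows that $p_v$ is $W_\lambda$-invariant. By (\ref{action}) so is $f_v$. It also shows that the map
\[
p:V\otimes\C[\fc]\longrightarrow\C[\ft]^{W_\lambda}
\]
is generically surjective and kills the elements $z_i\circ\kappa$.

Put $h=-\langle\lambda,\rho^\vee\rangle$, and give a vector of weight $\mu$ the degree $\langle\mu,\rho^\vee\rangle+h$. Uniqueness of $n$ gives $n(u\xi)=\rho^\vee(u)^{-1}n(\xi)\rho^\vee(u)$ and $\kappa(u\xi)=u\Ad\rho^\vee(u)^{-1}\kappa(\xi)$ for $u\in\C^*$. Hence $p$ preserves degrees, and $z_i\circ\kappa$ has degree $m_i+h$, where $m_i=\deg z_i$.

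Let $r=|W\lambda|$, and let $N$ be the number of positive roots not orthogonal to $\lambda$. By (K3) the quotient of $V\otimes\C[\fc]$ by the $z_i\circ\kappa$ is graded free of rank $r$. The degrees of its generators add up to $rh-\sum m_i$. The module $\C[\ft]^{W_\lambda}$ is also free of rank $r$. The degrees of its generators are symmetric about $N/2$, by Poincar\'e duality on the partial flag variety of $\lambda$. So the determinant of the induced map is a non-zero polynomial of degree
\[
\tfrac r2(2h-N)-\textstyle\sum m_i .
\]
If $\lambda$ is minuscule, then $2h=N$ and this degree is $0$. If $\lambda$ is a short root, then $2h=N+1$. In that case $z_1\wedge\dots\wedge z_k$ restricts to a non-zero polynomial $\ft\to\wedge^kV^T$ of degree $\sum m_i$. It vanishes on the wall of each $\alpha\in W\lambda$, because $s_\alpha$ acts non-trivially on $V^T$. Thus $\sum m_i\ge r/2$. In both cases the determinant is a non-zero constant.

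By $G$-equivariance we obtain an exact sequence of vector bundles on $\fg_r$,
\[
0\longrightarrow\cO^k\stackrel{z}{\longrightarrow}V\otimes\cO\longrightarrow\mathcal Q\longrightarrow0,
\]
where $\mathcal Q$ is the $W_\lambda$-invariant part of the direct image of $Y\times_\lambda\C$. Pulling back to $\Spec F$ gives the first assertion. By (K1) we have $H^1(\fg_r,\cO)=0$, so the $f_v$ generate $H^0(\fg_r,\mathcal Q)=H_\lambda^{W_\lambda}$ over $\C[\fg]$. Averaging over $W_\lambda$ shows that $\cF_\lambda^{W_\lambda}$ is generated by $H_\lambda^{W_\lambda}$, and the second assertion follows.
\end{proof}

Although the passage from $V(P)$ to its image modulo $\fz$ discards $k$ dimensions, it rarely loses information.

\begin{lem}\label{local}
Suppose $G$ has no orthogonal factor. Let two points $(P,s)$, $(P',s')$ of $\Hgr$ be identified over $F$, and assume that $V(P)+\fz=V(P')+\fz$ for every basic $\lambda$. Then the identification extends over $C$.
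\end{lem}

\begin{proof}
We work over the completed local ring $O=\C[[t]]$ at a point of $C$. By the Cartan decomposition we may trivialize both bundles so that the identification is $t^\nu$, with $\nu$ a dominant cocharacter. The two lattices in $V((t))$ are then $L=V\otimes O$ and $L'=t^\nu L$. We must show that $\nu=0$.

The module $(L+L')/L$ embeds in $(L+\fz)/L\cong(\C((t))/O)^k$, so it has at most $k$ cyclic summands. The same holds with $L$ and $L'$ exchanged. Therefore
\begin{equation}\label{few}
\text{at most $k$ weights of $V$ are positive on $\nu$, and at most $k$ are negative.}
\end{equation}
In particular $\nu$ is orthogonal to $W\lambda$ for every minuscule $\lambda$. It remains to show that $\nu$ is orthogonal to each irreducible component $R'$ of $R$.

If $R'$ has type $B_l$, the corresponding subgroup has non-trivial centre. So some minuscule $\lambda$ is not orthogonal to $R'$. The differences of elements of $W\lambda$ then span a space containing $R'$, and we are done.

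Otherwise the short roots of $R'$ form an irreducible simply laced system $R'_s$ of the same rank $l\ge2$. Suppose $\nu$ is positive on a simple root $\beta$ of $R'_s$. The sums along the $l$ paths starting at $\beta$ in the diagram of $R'_s$ are roots positive on $\nu$. By (\ref{few}) we have $k\ge l$, so $R'$ is simply laced, $k=l$, and no other root is positive on $\nu$. In particular the sum of all simple roots is one of these path sums. Hence $R'$ has type $A_l$, $\beta$ is an end of the diagram, and $\nu$ kills the other simple roots.

Now $V=\mathfrak{sl}(l+1)=V_-\oplus V_0\oplus V_+$, where $\nu$ has weights $-d,0,d$ and $\dim V_\pm=l$. The space $\fz$ is the centralizer of the component of $s$ in $V$, so it is commutative. Since $L'\subset L+\fz$, we can choose, linearly in $a\in V_-$, elements
\[
\zeta_a=t^{-d}a+x_a\in\fz,\qquad x_a\in L .
\]
Let $y_a\in V_+$ be the $V_+$-component of $x_a$ modulo $t$. As $\dim\fz=l$, the $\zeta_a$ generate $\fz\cap t^{-d}L$ over $O$. Since $L\subset L'+\fz$, for each $b\in V_+$ the space $\fz$ meets $b+L'\subset t^{-d}L$. Comparing $V_+$-components modulo $t$, we see that $a\mapsto y_a$ is surjective, hence bijective.

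The $V_0$-component of the coefficient of $t^{-d}$ in $[\zeta_a,\zeta_{a'}]=0$ gives $[a,y_{a'}]=[a',y_a]$. The $l\times l$ block of this identity reads $a\otimes y_{a'}=a'\otimes y_a$. This is impossible for linearly independent $a,a'$, which exist since $l\ge2$.
\end{proof}

\section{The main results}

To apply Lemmas \ref{generic} and \ref{local} we need a $W$-invariant isomorphism, whereas $\cT$ records no equivariant structure. Our first theorem supplies one.

\begin{thm}\label{equiv}
Let $G$ and $\phi$ be arbitrary, and let $(P,s),(P',s')\in\Hgr$. If $\cT(P,s)$ and $\cT(P',s')$ are isomorphic, there is a $W$-invariant isomorphism between them.
\end{thm}

We prepare the proof with two lemmas. Let $A\subset T(\Ft)$ be the automorphism group of $\cT(P,s)$. It is a $W$-module by Lemma \ref{generic}. The idempotents of $\Ft$ span a copy of $\C^\Pi$, so $\Map(\Pi,T)\subset T(\Ft)$. Put $A_s=A\cap\Map(\Pi,T)$; this group contains the constants $T$. Let $A_u$ be the group of elements of $A$ congruent to $1$ modulo nilpotents.

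\begin{lem}\label{aut}
{\em (i)} $A=A_s\times A_u$ as a $W$-module, and $H^1(W,A_u)=0$.

{\em (ii)} Let $m:\cT(P,s)\to\cT(P',s')$ be an isomorphism and $\alpha$ a root. The component of ${}^{s_\alpha}m/m$ in $A_s$ takes values in $T_\alpha$. In particular ${}^{s_\alpha}a/a$ takes values in $T_\alpha$ for all $a\in A_s$.

{\em (iii)} Let $D\subset T$ be a $W$-stable subgroup of prime order, and $A_D=A\cap\Map(\Pi,D)$. Then $A_D=\Map(\Pi_D,D)$ for a quotient $\Pi_D$ of the $W$-set $\Pi$.
\end{lem}

\begin{proof}
For $\eta\in\Pi$ let $C_\eta$ be the normalization of the reduced component $\eta$. The sheaf $\cF_\mu$ generates a line bundle on $C_\eta$. Hence every element of the algebra $\End\cF_\mu\subset\Ft$ restricts to a constant on $C_\eta$.

So each $a\in A$ factors uniquely as $a_sa_u$, with $a_s\in\Map(\Pi,T)$ and $a_u\equiv1$ modulo nilpotents. The elements $\mu(a_s)^{\pm1}$ and $\exp(q\log\mu(a_u))$, $q\in\Q$, are polynomials in $\mu(a)$, so they preserve $\cF_\mu$. Thus $a_s\in A$ and $A_u$ is uniquely divisible. This proves (i).

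For (ii) put $c={}^{s_\alpha}m/m$ and take $\mu$ fixed by $s_\alpha$. Let $\cI\subset\cO_{\Ct}$ be the ideal of zeroes of $d\alpha$, which is a section of the pull-back of $K$. By (\ref{div}), locally on $C$, the reflection $s_\alpha$ acts trivially on $\cF_\mu/\cI\cF_\mu$ and on $\cF'_\mu/\cI\cF'_\mu$. Therefore
\[
(\mu(c)-1)\,\cF_\mu\subset\cI\,\cF_\mu .
\]
Since $\deg K>0$, the section $d\alpha$ vanishes somewhere on each $C_\eta$. So the constant $\mu(c)-1$ is zero on $C_\eta$. As this holds for all $\mu$ fixed by $s_\alpha$, we obtain (ii).

For (iii), let $\Pi_D$ be obtained by identifying the points of $\Pi$ that $A_D$ does not separate. Each $\mu$ is trivial or injective on $D$. In the second case the functions $\mu(a)$, $a\in A_D$, generate the algebra $\C^{\Pi_D}$, which therefore lies in $\End\cF_\mu$. So every map $\Pi_D\to D$ preserves every $\cF_\mu$.
\end{proof}

For $\alpha\in\Delta$ let $G(\alpha)$ be the almost simple normal subgroup containing $T_\alpha$. If $G(\alpha)=PGL(3)$, let $D_\alpha$ be the group generated by $\mathrm{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$. It is the intersection of any two of the three tori $T_\gamma\subset PGL(3)$. In all other cases put $D_\alpha=T_\alpha\cap Z(G)$. This group lies in $\{1,\alpha^\vee(-1)\}$. It is trivial unless $\langle R,\alpha^\vee\rangle\subset2\Z$, that is, unless $\alpha$ is the short simple root of a component of type $B_l$. In every case $D_\alpha$ is $W$-stable.

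\begin{lem}\label{tori}
Let $\alpha\in\Delta$.

{\em (i)} $W$ is generated by $s_\alpha$ and the reflections $s_\gamma$, $\gamma\in R$, with $T_\alpha\cap T_\gamma\subset D_\alpha$.

{\em (ii)} If $\gamma\in\Delta$ and $D_\gamma\neq D_\alpha$, then $D_\alpha\cap T_\gamma=1$.
\end{lem}

\begin{proof}
Let $R'$ be the component containing $\alpha$. If $\gamma\notin R'$, every root is trivial on $T_\alpha\cap T_\gamma$. This group is then central, so it lies in $D_\alpha$, and it is trivial if $G(\alpha)=PGL(3)$. This gives (ii) when $|D_\alpha|=3$. If $|D_\alpha|=2$ and $D_\alpha\subset T_\gamma$, then $D_\gamma=D_\alpha$ by definition. So (ii) holds.

For (i) it remains to generate the Weyl group of $R'$. If $G(\alpha)$ is $SL(3)$, $PGL(3)$ or $G_2$, the other simple root of $R'$ satisfies the condition. In the remaining cases we claim that $T_\alpha\cap T_\gamma=1$ whenever $\gamma\ne\pm\alpha$ is not orthogonal to $\alpha$.

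After changing the sign of $\gamma$ if necessary, $\alpha$ and $\gamma$ form a base of $R\cap(\Q\alpha+\Q\gamma)$, which has type $A_2$ or $B_2$. They are therefore adjacent members of some base of $R'$. Suppose $\alpha^\vee(u)\gamma^\vee(v)=1$, and evaluate $\alpha$ and $\gamma$ on this relation. In type $B_2$ we find $u=1$ or $v=1$. In type $A_2$ we find $u^3=1$ and $v=u^2$. In that case $R'$ has rank at least $3$, so a third member of the base is adjacent to exactly one of $\alpha,\gamma$. Evaluating it gives $u^2=1$ or $v^2=1$, whence $u=v=1$. The claim follows.

Finally, the reflections in the roots not orthogonal to $\alpha$ generate the Weyl group of $R'$. Indeed, the span of these roots is $W$-stable, so it contains $R'$. Given $\gamma\in R'$ orthogonal to $\alpha$, we can thus find a root $\beta$ orthogonal to neither. Then $s_\beta\gamma$ is not orthogonal to $\alpha$, and $s_\gamma=s_\beta s_{s_\beta\gamma}s_\beta$.
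\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $m$ be an isomorphism. We must show that the cocycle $w\mapsto{}^wm/m$ is a coboundary in $A$. By Lemma \ref{aut}(i) it suffices to treat its component $c$ in $A_s$. For $\alpha\in\Delta$ put $c_\alpha=c(s_\alpha)$. By Lemma \ref{aut}(ii) this is a map $\Pi\to T_\alpha$, and it remains so if $c$ is changed by a coboundary.

The coboundary of a constant $t\in T$ sends $s_\alpha$ to $\alpha^\vee(\alpha(t))^{-1}$. Since the simple roots are linearly independent,
\begin{equation}\label{const}
\text{coboundaries of constants realize every element of }\textstyle\prod_{\alpha\in\Delta}T_\alpha .
\end{equation}
So it is enough to make all $c_\alpha$ constant. By (\ref{const}) we may assume that they all equal $1$ at some fixed $\eta_0\in\Pi$.

The reflection $s_\alpha$ inverts $T_\alpha$, so the relation $c(s_\alpha^2)=1$ gives $c_\alpha(s_\alpha\eta)=c_\alpha(\eta)$. For any root $\gamma$ and any $t\in T$ we have $s_\gamma(t)/t\in T_\gamma$. So Lemma \ref{aut}(ii), applied to the automorphism $c_\alpha$, gives
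\[
c_\alpha(s_\gamma\eta)/c_\alpha(\eta)\in T_\alpha\cap T_\gamma .
\]
As $W$ is transitive on $\Pi$, Lemma \ref{tori}(i) shows that $c_\alpha$ takes values in $D_\alpha$.

Let $D$ be a non-trivial group among the $D_\alpha$. Put $\Delta_D=\{\alpha\in\Delta:D_\alpha=D\}$, and let $W_D$ be generated by the corresponding reflections. Either $|D|=3$ and $W_D=S_3$ acts on $D$ by the sign, or $|D|=2$ and $W_D$ is an elementary abelian $2$-group. The restriction of $c$ to $W_D$ has values in $A_D$.

If $\gamma\in\Delta\setminus\Delta_D$ and $a\in A_D$, then ${}^{s_\gamma}a/a$ takes values in $D\cap T_\gamma=1$. So $s_\gamma$ acts trivially on $A_D$, hence on $D$ and on $\Pi_D$. It follows that $\Pi_D=W_D/W'$ for some subgroup $W'$. By Shapiro's lemma, the map $H^1(W_D,D)\to H^1(W_D,A_D)$ is the restriction
\[
H^1(W_D,D)\longrightarrow H^1(W',D).
\]
This map is surjective. For $|D|=2$, every homomorphism $W'\to D$ extends to $W_D$. For $|D|=3$, the only proper subgroup with non-zero $H^1$ is $W'=\Z/3$. The image is then the space of invariants of $S_3/W'$ in $\mathrm{Hom}(W',D)$, which is everything.

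Hence we may multiply $c$ by the coboundary of an element of $A_D$ so that $c_\alpha$ becomes constant for $\alpha\in\Delta_D$. This leaves the other $c_\gamma$ unchanged. We do this for each $D$ and conclude by (\ref{const}).
\end{proof}

\begin{thm}\label{inj}
Suppose $G$ has no direct factor $SO(2l+1)$, $l\ge1$. Then $\cT$ is injective on $\Hgr$ for every $\phi$. In particular it is injective on the whole fibre $\cH^{-1}(\phi)$ whenever $\Ct$ is reduced.
\end{thm}

\begin{proof}
Suppose $\cT(P,s)\cong\cT(P',s')$. By Theorem \ref{equiv} and Lemma \ref{generic}(ii), we may identify the two Higgs bundles over $F$ so that $\cF_\mu=\cF'_\mu$ for all $\mu$. Proposition \ref{basic} gives $V(P)+\fz=V(P')+\fz$ for every basic $\lambda$, and Lemma \ref{local} applies.
\end{proof}

We now attach an integer $\delta_i$ to $(P,s)\in\Hgr$ and each orthogonal factor $G_i=SO(2l+1)$. Let $E$ be the associated orthogonal bundle of rank $2l+1$. It is $V(P)$ for the lowest short root of $G_i$. A regular element of $\mathfrak{so}(2l+1)$ has a cyclic vector. So the kernel of $s$ on $E$ is a line subbundle $\ell$, and its generic fibre is $\fz$. If $\ell$ is isotropic, put $\delta_i=0$.

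Otherwise let $\Sigma\subset C$ be the finite set of points at which $\ell$ is isotropic. These are the points where the form on $N=\ell^\perp$ degenerates. The self-adjoint endomorphisms of $N$ commuting with $s$ form a finite-dimensional algebra $\mathcal E$. It is commutative because $s$ is generically cyclic. Its primitive idempotents give the finest orthogonal decomposition $N=N_1\oplus\dots\oplus N_r$ into $s$-invariant subbundles. Let $b$ be the number of summands on which the form degenerates at some point, and put
\[
\delta_i=|\Sigma|-b .
\]

\begin{thm}\label{count}
Let $G$ and $\phi$ be arbitrary. The fibre of $\cT$ through a point $(P,s)\in\Hgr$ has exactly $2^{\delta_1+\dots+\delta_n}$ elements.
\end{thm}

\begin{proof}
Let $(P',s')$ lie in this fibre. As before, we may identify it with $(P,s)$ over $F$ so that all $\cF_\mu$ agree. By Proposition \ref{basic} and Lemma \ref{local} the $G_0$-components coincide. For each orthogonal factor, $E'$ is a self-dual lattice in $E_F$ with $E'+\fz=E+\fz$. By duality this means that $E'\cap\fz^\perp=N$.

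We list these lattices over the completed local ring $O=\C[[t]]$ at a point $p$. The form on $N$ has corank at most one modulo $t$, so $N=N'\oplus Ov$ orthogonally, with $N'$ self-dual. Then $E'$ is the sum of $N'$ and a self-dual lattice in the plane $N'^\perp$ which contains $v$ as a primitive vector. Choose an isotropic basis $e_+,e_-$ of $E\cap N'^\perp$ with $v=e_++ce_-$, $c\in O$. The self-dual lattices of the plane are
\[
Ot^de_+\oplus Ot^{-d}e_-,\qquad d\in\Z,
\]
and $v$ is primitive exactly when $\min(-d,\,d+\mathrm{ord}\,c)=0$. If $c$ is zero or a unit, the only solution is $d=0$. These are the cases where $\ell$ is isotropic or $p\notin\Sigma$. If $p\in\Sigma$ there are two solutions.

We may now assume that $\ell$ is not isotropic. Then $s$ is generically invertible on $N$, so no short root of $G_i$ vanishes at a point of $\Spec\Ft$. By (DG), $\epsilon_i$ comes from an automorphism $\iota$ of $(P,s)$ over $F$. It acts by $1$ on $\fz$ and, by Proposition \ref{basic}, by $-1$ on $\fz^\perp$. At $p\in\Sigma$ we have $\iota E\neq E$, for otherwise $E$ would split there as $\ell\oplus N$. So $\iota E$ is the second solution.

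Thus $E'$ is one of the lattices $E_S$, $S\subset\Sigma$, where $E_S$ equals $\iota E$ at the points of $S$ and $E$ elsewhere. Conversely, replacing $E$ by any $E_S$ gives a Higgs bundle. It has the same sheaves $\cF_\mu$, because $\iota$ acts on $\tau_\mu$ by the scalar $\mu(\epsilon_i)$. It remains to count the isomorphism classes of the $(E_S,s)$, one factor at a time.

Let $\Gamma$ be the group of elements of $SO(E_F)$ which commute with $s$ and preserve $N$. Any isomorphism $(E_S,s)\to(E_{S'},s)$ lies in $\Gamma$. Every $j\in\Gamma$ fixes $\fz$ pointwise, since $\fz$ is spanned by $z_1(s)$, and permutes the two lattices at each $p\in\Sigma$. This defines a homomorphism $\sigma:\Gamma\to\{\pm1\}^\Sigma$, and the number of classes is the order of its cokernel.

The radical of the fibre of $N$ at $p\in\Sigma$ is the fibre of $\ell$. If $j$ preserves $E$ at $p$, it acts on this line by $1$. If not, $\iota j$ preserves $E$ at $p$, so $j$ acts by $-1$. Hence $\sigma_p(j)$ is the eigenvalue of $j$ on the radical.

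The radical lies in exactly one summand $N_h$, and this divides $\Sigma$ into $b$ non-empty blocks. The element $j+j^{-1}\in\mathcal E$ has a single eigenvalue on each $N_h$, so $\sigma(j)$ is constant on blocks. Conversely, each $N_h$ has even rank, since $s$ is skew and generically invertible on it. So all choices of signs on the $N_h$ belong to $\Gamma$. The image of $\sigma$ therefore has order $2^b$.
\end{proof}

\begin{cor}
For every $\phi$, the fibres of $\cT$ on $\Hgr$ have at most $\prod_{i=1}^n2^{2l_i\deg K-1}$ elements. If $K$ is canonical and $\phi$ is generic, every non-empty fibre has exactly this many.
\end{cor}

\begin{proof}
For $SO(2l+1)$, the proof of Proposition \ref{basic} shows that $z_1|_\ft$ is a multiple of the product of the positive short roots. So $z_1(s)$ is a section of $\ell\otimes K^l$. Its square length is a non-zero multiple of the coefficient $a_l\in H^0(C,K^{2l})$ of $x$ in $\det(x-s)$. If $a_l=0$, then $\delta_i=0$. Otherwise $|\Sigma|\le2l\deg K$, and $b\ge1$ unless $\Sigma$ is empty. This gives the bound.

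For $K$ canonical and $\phi$ generic, $a_l$ has simple zeroes, so $z_1(s)$ vanishes nowhere and $|\Sigma|=2l\deg K$. Moreover $\Ct$ is integral \cite[\S1]{Sc}. The characteristic polynomial of $s$ on $N$ is then irreducible, so $b=1$.
\end{proof}

The generic value agrees with the descriptions in \cite{DG,Hi2}, and for $l=1$ with \cite[\S3.1]{Sc}. It shows that the hypothesis of Theorem \ref{inj} is necessary.

\subsection{The adjoint case}

Let $G$ be simple of adjoint type, different from $SO(2l+1)$, and let $\lambda$ be the lowest short root. Put $\cM(P,s)=\cF_\lambda^{W_\lambda}$. This is a sheaf on $\Ct/W_\lambda$, whose direct image on $C$ is $V(P)/(V(P)\cap\fz)$ by Proposition \ref{basic}. In the simply laced case this direct image is $\ad P/\ker\ad s$.

\begin{thm}\label{one}
If $\Ct$ is integral, every $(P,s)\in\cH^{-1}(\phi)$ is determined by the isomorphism class of the rank one torsion-free sheaf $\cM(P,s)$ on $\Ct/W_\lambda$.
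\end{thm}

\begin{proof}
Suppose $\cM(P,s)\cong\cM(P',s')$. The generic centralizer is a torus, and its torsors over $F$ are trivial. So we may identify the two Higgs bundles over $F$. The given isomorphism is then multiplication by some $u\in\Ft^{W_\lambda}$. Over the field $\Ft$ the space $V(P)_F/\fz$ splits into weight lines for the centralizer. By the proof of Proposition \ref{basic}, $u$ acts on the line of weight $\mu=w\lambda$ by $u_\mu=w(u)$.

Let $\widehat C$ be the normalization of $\Ct$. The generic reduction to $B$ extends over $\widehat C$ for both bundles. This gives $T$-bundles $\hat\tau$ and $\hat\tau'$ on $\widehat C$ with generic fibre $\tau$. List the negative short roots $\mu_1,\mu_2,\dots$ by increasing height. The sum $V^i$ of the weight spaces other than those of $\mu_1,\dots,\mu_i$ is a $B$-submodule containing $V^T$. The $V^i$ therefore define a filtration of the pull-back of $V(P)/(V(P)\cap\fz)$ to $\widehat C$ by subbundles, with successive quotients $\hat\tau_{\mu_i}$. The same holds for $P'$. The map $u$ respects these filtrations generically, hence everywhere. So
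\[
u_\mu\hat\tau_\mu=\hat\tau'_\mu\qquad\text{for every negative short root }\mu .
\]
These roots generate $X$. Hence there is $m\in T(\Ft)$ carrying $\hat\tau$ onto $\hat\tau'$, and $\mu(m)\in\C^*u_\mu$ for every negative short root $\mu$.

Put $c(w)={}^wm/m$ and let $\alpha\in\Delta$. If $\mu\ne-\alpha$ is a negative short root, so is $s_\alpha\mu$, and therefore $\mu(c(s_\alpha))$ is constant. Such $\mu$ span $X\otimes\Q$, because the system $R_s$ of short roots is irreducible of rank at least $2$. So the cocycle $c$ has values in the constants $T$. It follows that $\mu(m)\in\C^*u_\mu$ for all short roots $\mu$. Consequently $c(s_\alpha)$ is killed by the short roots fixed by $s_\alpha$. By the relation $c(s_\alpha^2)=1$ it is also killed by $(1+s_\alpha)X$.

These characters generate $X^{s_\alpha}$. If $\alpha$ is long, this holds because $s_\alpha$ permutes the simple roots of $R_s$, which form a basis of $X$. If $\alpha$ is short, choose a base $\beta_1,\dots,\beta_l$ of $R_s$ for which $\alpha$ is the highest root. When $R_s$ has type $D$ or $E$, all but one of the $\beta_i$ are orthogonal to $\alpha$, and they generate $X^{s_\alpha}$. In type $A$ we need in addition $\beta_1-\beta_l$, which equals $(1+s_\alpha)\beta_1+\beta_2+\dots+\beta_{l-1}$.

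Thus $c(s_\alpha)\in T_\alpha$ for all $\alpha\in\Delta$. By (\ref{const}) we may multiply $m$ by a constant so that it becomes $W$-invariant. By Lemma \ref{generic}(ii) it is then induced by an isomorphism of Higgs bundles over $F$. This isomorphism carries $\cM(P,s)$ onto $\cM(P',s')$, since $\lambda(m)\in\C^*u$. The only basic characters are $0$ and $\lambda$, so Lemma \ref{local} applies.
\end{proof}

\begin{rem}
In types $D_l$ ($l\ge4$) and $E_l$ the bundle can be recovered explicitly inside its generic fibre. The Killing form identifies the dual of the direct image of $\cM$ with the subbundle $\mathfrak m=\ad P\cap\fz^\perp$, of corank $l$. We claim that $\ad P=[\mathfrak m,\mathfrak m]$. Otherwise some fibre contains a vector $x\ne0$ orthogonal to $[\mathfrak m,\mathfrak m]$. The fibre of $\mathfrak m$ is then isotropic for the Kirillov form of $x$, so the orbit of $x$ has dimension at most $2l$. But the smallest non-zero orbits in these types have dimensions $4l-6$, $22$, $34$ and $58$.
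\end{rem}

We end by showing that Theorem \ref{one} fails for reduced reducible curves. Let $G=PGL(4)$, and let $K$ be canonical, with $C$ of genus at least $2$. Take a connected \'etale Galois covering $p:S\to C$ with group $\Gamma=(\Z/2)^2$. Let $x\in H^0(S,p^*K)$ be a sum of non-zero eigenvectors for the three non-trivial characters of $\Gamma$. Its four conjugates are distinct. For a line bundle $L$ on $S$, multiplication by $x$ on $p_*L$ therefore defines a $PGL(4)$-Higgs bundle with reduced cameral curve.

The normalization of $\Ct/W_\lambda$ consists of three copies of $S$, indexed by the elements $\gamma\ne1$ of $\Gamma$. The sheaf $\cM$ is the direct image of the line bundles $L\otimes\gamma^*L^{-1}$. In the exact sequence
\[
\Pic(C)\longrightarrow\Pic(S)^\Gamma\longrightarrow H^2(\Gamma,\C^*)\longrightarrow H^2(C,\mathbf G_m)
\]
the last two groups are $\Z/2$ and $0$. So there is an invariant class $L$ which is not a pull-back, and $L$ and $\cO_S$ give isomorphic sheaves $\cM$. An isomorphism of the two $PGL(4)$-Higgs bundles would give an isomorphism $p_*L\cong p_*p^*L_0$ commuting with $x$, for some $L_0\in\Pic(C)$. It would be $\cO_S$-linear, so $L\cong p^*L_0$, a contradiction. These two Higgs bundles are thus not separated by $\cM$, although they are separated by $\cT$ according to Theorem \ref{inj}.

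\end{document}
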